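\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{mainthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bS}{\mathbf S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Si}{Si}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\title[Weil's functional and the Sonin trace]{Weil's functional and the Sonin trace:\\ all supports, and the semi-local case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Connes and Consani proved that the archimedean Weil functional dominates the Sonin trace for test functions supported in $[2^{-1/2},2^{1/2}]$, subject to two vanishing conditions. We enlarge this interval under the same conditions. We then extend the inequality to every bounded support, with the least possible number of conditions. The reason is that the difference of the two spectral densities changes sign exactly once on the positive axis. Finally we disprove the direct semi-local extension: as soon as a prime contributes, the inequality fails on every subspace of finite codimension. It is restored by any increase of the cutoff.
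\end{abstract}

\maketitle

\section*{Introduction}

By Weil's criterion \cite{Weil,Yo}, the Riemann Hypothesis is equivalent to the positivity of $W_\infty-\sum_pW_p$ on the functions $g*g^*$, where $g\in C_c^\infty(\R_+^*)$ and $\hat g(\pm\frac i2)=0$. We use the variable $x=\log\rho$, so that $\hat g(t)=\int g(x)e^{-itx}dx$ and
\[
W_\infty(f)=\int\hat f(t)\,2\theta'(t)\frac{dt}{2\pi},\qquad
W_p(f)=\log p\sum_{n\neq0}p^{-|n|/2}f(n\log p).
\]
Here $\theta$ is the Riemann--Siegel function. We write $\cD_L$ for the space of smooth functions supported in $|x|\le L/2$, that is in $e^{-L/2}\le\rho\le e^{L/2}$.

Let $\vartheta$ be the scaling action on $L^2(\R)_{\rm ev}$. Let $\bS$ be the projection on Sonin's space, which consists of the functions that vanish on $[-1,1]$ together with their Fourier transform. Connes and Consani \cite[Theorem 1]{CC} proved that
\begin{equation}\label{main}
W_\infty(g*g^*)\ge\Tr\big(\vartheta(g)\,\bS\,\vartheta(g)^*\big)\tag{1}
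\end{equation}
for $g\in\cD_{\log2}$ with $\hat g(\frac i2)=\hat g(0)=0$. Their proof rests on a computer calculation of the spectrum of a compact operator. On longer intervals their method gives \eqref{main} under finitely many unspecified conditions. The recent surveys \cite{C26,CK} state the theorem in its original range. Work on the positivity of Weil's form in larger windows, such as \cite{Zhu}, concerns a different inequality. Our first result is the following.

\begin{mainthm}\label{A}
Inequality \eqref{main} holds in each of the following cases.

$(i)$ The support of $g$ lies in $[(7/3)^{-1/2},(7/3)^{1/2}]$, and either $\hat g(\frac i2)=\hat g(0)=0$ or $\hat g(\pm\frac i2)=0$.

$(ii)$ The support of $g$ lies in $[3^{-1/2},3^{1/2}]$, and $\hat g(\pm\frac i2)=\hat g(0)=0$.

$(iii)$ $L>0$ is arbitrary, $g\in\cD_L$, and $\hat g$ vanishes at $\pm\frac i2$ and on $\frac{2\pi}L\Z\cap(-6.42,6.42)$.
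\end{mainthm}

Part $(i)$ contains the theorem of \cite{CC}. Its second alternative uses only Weil's own conditions. One may then ask for the optimal statement on every interval. Let $N(L)$ be the least codimension of a subspace of $\cD_L$ on which \eqref{main} holds.

\begin{mainthm}\label{B}
There is a constant $t_0\in(2\pi,6.31)$ with the following properties.

$(i)$ For every $L>0$ there is a set of exactly $N(L)$ points of $(-t_0,t_0)$ such that \eqref{main} holds for all $g\in\cD_L$ whose Fourier transform vanishes on this set.

$(ii)$ One has $N(L)=t_0L/\pi+O(1)$, and $\lfloor2L\rfloor\le N(L)<2.05L+2$ for all $L>0$.
\end{mainthm}

For $L>\log2$ the primes enter the explicit formula. The strategy of \cite{CC} is to account for them through the semi-local trace formula of \cite{C99}. For a finite set $S$ of primes put $W_S=W_\infty-\sum_{p\in S}W_p$. Let $\bS_{S,\Lambda}$ be the projection on the semi-local Sonin space with cutoff $\Lambda$ \cite{CC2,CCM}, so that $\bS=\bS_{\emptyset,1}$. The analogue of \eqref{main} is the case $\Lambda=1$ of
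\begin{equation}\label{semi}
W_S(g*g^*)\ge\Tr\big(\vartheta(g)\,\bS_{S,\Lambda}\,\vartheta(g)^*\big).\tag{2}
\end{equation}
This analogue is false, and no finite set of conditions repairs it.

\begin{mainthm}\label{C}
Let $S$ be a non-empty finite set of primes. Assume that $L\ge\log\min S$, or that $S$ has at least two elements and $L>0$. Then \eqref{semi} holds on a subspace of finite codimension of $\cD_L$ if and only if $\Lambda>1$. For $\Lambda>1$ it suffices to impose $\hat g(2\pi n/L)=0$ for finitely many integers $n$.
\end{mainthm}

The closest earlier result is due to Andrews, Connes and La Gatta \cite[\S8]{ACL}. They also move the cutoff above $1$. Under a hypothesis on the semi-local projections, they bound Weil's form from below on the orthogonal complement of an explicit space of prolate type. Theorem \ref{C} is unconditional, retains the Sonin trace, and shows that the cutoff must be moved. Its conditions differ from theirs, and we do not estimate their number.

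These theorems give no new case of Weil's criterion. We also leave open the largest $L$ for which the two conditions of \cite{CC} suffice; our proofs place it in $[0.85,1.5]$.

In Section \ref{s1} we write the difference of the two sides of \eqref{main} as $\int\Omega|\hat g|^2dt/2\pi$, and we express $\Omega$ through the Dirac system that Burnol \cite{B2} attached to Sonin's spaces. In Section \ref{s2} we bound the potential of this system, using the differential equations of the sine kernel. Section \ref{s3} is the main step: explicit comparison functions show that $\Omega$ changes sign only at $\pm t_0$, and bound it from below. Theorems \ref{A} and \ref{B} follow in Section \ref{s4}, and Theorem \ref{C} is proved in Section \ref{s5}. No computed spectral data are used. The numerical inequalities involve only elementary functions and the sine integral.

\section{The Sonin trace and its density}\label{s1}

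In this section we set up the trace formula in the form used later. We work in $L^2(\R,dx)$, where $\vartheta(g)$ is convolution by $g$. For a finite, possibly empty, set $S$ of primes put
\[
e^{2i\theta_S(t)}=e^{2i\theta(t)}\prod_{p\in S}\frac{1-p^{-1/2+it}}{1-p^{-1/2-it}},\qquad
\widehat{F\xi}(t)=e^{-2i\theta_S(t)}\hat\xi(-t).
\]
Then $W_S(f)=\int\hat f\,2\theta_S'\,dt/2\pi$. The self-adjoint unitary $F$ is the semi-local Fourier transform \cite{CC2,CCM}. For $S=\emptyset$ it has the kernel $k(x+x')$, where $k(x)=2e^{x/2}\cos(2\pi e^x)$. Expanding the product gives
\begin{equation}\label{Fn}
F=\sum_{n\in\cN}a_nF_n,\qquad\cN=\Big\{\prod_{p\in S}p^{j_p}:\ j_p\ge-1\Big\}.
\end{equation}
Here $F_n$ has norm $n^{-1/2}$ and kernel $k_n(x+x')$, with $k_n(x)=2e^{x/2}\cos(2\pi ne^x)$. The $a_n$ are real, $|a_n|\le1$, and $a_n=a_*:=\prod_{p\in S}(1-1/p)$ when $n$ is an integer.

Let $u=\log\Lambda$, and let $P$ be multiplication by the characteristic function of $(-\infty,u)$. By definition $\bS_{S,\Lambda}$ projects on $\ker P\cap\ker PF$. Put $A=PFP$.

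\begin{lem}\label{trace}
$(i)$ $A$ is compact, $\|A\|<1$, and $\vartheta(g)A$ is of trace class for $g\in C_c^\infty$.

$(ii)$ Let $B=A(1-A^2)^{-1}$ and $T=BF+FB-AB-FABF$. Then
\begin{equation}\label{tf}
\Tr\big(\vartheta(g)\bS_{S,\Lambda}\vartheta(g)^*\big)=W_S(g*g^*)-2u\|g\|_2^2+E(g),
\end{equation}
where $E(g)=\Tr(\vartheta(g)T\vartheta(g)^*)$.
\end{lem}

This is a form of the trace formula of \cite{C99}; compare \cite[Theorem 4.7]{CC}, \cite[\S8]{ACL}, and \cite{B1} for the projection.

\begin{proof}
$(i)$ Each $PF_nP$ is a rescaled finite Fourier transform, so it is of trace class. Hence $A$ is compact. If $\|A\|=1$, there is $\xi=P\xi\ne0$ with $F\xi=\pm\xi$. Multiplying $\hat\xi$ by $\prod(1-p^{-1/2+it})$ produces such a vector for $S=\emptyset$. This is impossible, since a function and its Fourier transform cannot both have compact support.

Write $F=UI$, where $I$ is the reflection $x\mapsto2u-x$ and $U$ is the Fourier multiplier $e^{-2i(\theta_S(t)-ut)}$. For a Schwartz function $h$ the commutator $[P,\vartheta(h)]$ is of trace class \cite[Lemma D.1]{CC}. The operator $\vartheta(g)U$ is of the form $\vartheta(h)$, and $IP=(1-P)I$. Thus
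\[
\vartheta(g)A=[\vartheta(g),P]FP+[P,\vartheta(g)U](1-P)I
\]
is of trace class.

$(ii)$ The map $(P,FP)$ has Gram operator $\left(\begin{smallmatrix}1&A\\A&1\end{smallmatrix}\right)$. Inverting it gives the projection on the range, and therefore
\[
\bS_{S,\Lambda}=(1-P-FPF)+T.
\]
The first term is $[U,P]U^*$. Its product with $\vartheta(g)$ is of trace class, by the same commutator bound. After Fourier transform it has a smooth kernel with respect to $dt/2\pi$, whose diagonal is $2\theta_S'(t)-2u$.
\end{proof}

Until Section \ref{s5} we take $S=\emptyset$. Let $\xi$ be a unit vector in the range of $\bS_{\emptyset,\Lambda}$. Then $\hat\xi$ is holomorphic in the lower half-plane, and
\begin{equation}\label{cont}
|\hat\xi(\zeta)|\le e^{u\Im\zeta}\,|2\Im\zeta|^{-1/2}\quad(\Im\zeta<0),\qquad\hat\xi(\zeta)=e^{-2i\theta(\zeta)}\widehat{F\xi}(-\zeta).
\end{equation}
The second formula continues $\hat\xi$ to an entire function. By Cauchy's formula, point evaluations are locally uniformly bounded. Let $K_u(t)=\sup_\xi|\hat\xi(t)|^2$ be the diagonal of the reproducing kernel, and put
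\[
\Omega_u=2\theta'-2u-K_u,\qquad K=K_0,\qquad\Omega=\Omega_0 .
\]
The difference of the two sides of \eqref{main} is then $\int\Omega|\hat g|^2dt/2\pi$.

Fix $t\in\R$, and put $c(x)=\cos(tx-\theta(t))$, $s(x)=\sin(tx-\theta(t))$. On $(-\infty,u]$ define
\[
a=(1+A)^{-1}c,\qquad b=(1-A)^{-1}s,\qquad\phi_\pm=(1\pm A)^{-1}k(\cdot+u).
\]
Let $\mathsf a(u),\mathsf b(u),\mu(u)$ be the values of $a,b,\phi_++\phi_-$ at $x=u$. From now on a prime denotes $\partial_u$, except on $\theta$ or when another variable is displayed.

\begin{prop}\label{dirac}
$(i)$ The function $\Omega$ is smooth, even, and $O(t^{-2})$.

$(ii)$ The functions $X=\mathsf a^2+\mathsf b^2$, $Y=-2\mathsf a\mathsf b$, $Z=\mathsf b^2-\mathsf a^2$ satisfy
\begin{equation}\label{XYZ}
X'=2\mu Z,\qquad Y'=2tZ,\qquad Z'=2\mu X-2tY,\qquad X^2=Y^2+Z^2.
\end{equation}

$(iii)$ One has $X=1+O(e^u)$ at $-\infty$, and
\[
\Omega(t)=2\int_{-\infty}^0(X-1)\,du,\qquad K(t)=2\int_0^\infty X\,du.
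\]
\end{prop}

\begin{proof}
The kernels of $A$, $B$ and $AB$, and their derivatives, are $O(e^{(x+x')/2})$. One has $F(c+is)=c-is$ as distributions. Taking the Fourier diagonal of $T$ gives
\begin{equation}\label{Om}
\Omega_u(t)=2\langle s,A(1-A)^{-1}s\rangle-2\langle c,A(1+A)^{-1}c\rangle,
\end{equation}
with integrals over $(-\infty,u)$. One integration by parts in each variable gives $(i)$.

Differentiating the equations for $a$ and $b$ gives
\[
\partial_ua=-\mathsf a\phi_+,\quad\partial_xa=-tb-\mathsf a\phi_-,\qquad
\partial_ub=\mathsf b\phi_-,\quad\partial_xb=ta+\mathsf b\phi_+.
\]
Hence $\mathsf a'=-\mu\mathsf a-t\mathsf b$ and $\mathsf b'=\mu\mathsf b+t\mathsf a$. This is Burnol's system \cite{B2}, and it implies $(ii)$.

The kernels $\mathcal R$ of $(1\pm A)^{-1}-1$ satisfy $\partial_u\mathcal R(x,x')=\mathcal R(x,u)\mathcal R(u,x')$. So \eqref{Om} gives
\[
\partial_u\Omega_u=2(\mathsf b^2-s(u)^2)+2(\mathsf a^2-c(u)^2)=2(X-1),\qquad\partial_uK_u=-2X.
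\]
As $u\to-\infty$, the size of the kernel of $A$ shows that $\Omega_u$ and $X-1$ are $O(e^u)$. As $u\to+\infty$, the projections decrease strongly to $0$, so $K_u(t)\to0$. This proves $(iii)$.
\end{proof}

\section{The potential $\mu$}\label{s2}

In this section we bound $\mu$ and its first derivatives. Put $r=2\pi e^{2u}$. Let $\mathcal K$ be the operator with kernel $\frac{\sin(x-x')}{\pi(x-x')}$ on $(-r,r)$. Let $q$ and $p$ be the values at $r$ of $(1-\mathcal K)^{-1}\cos$ and $(1-\mathcal K)^{-1}\sin$. The change of variable $x\mapsto2\pi e^{x+u}$ turns $A^2$ into the even part of $\mathcal K$, and so $\mu=4e^uq$.

Let $d(r)=\det(1-A^2)$. We use three known facts:
\begin{gather}
q_r=-p+\frac{2}{\pi r}q^2p,\qquad p_r=q-\frac2{\pi r}qp^2,\label{jmms}\\
\partial_u^2\log d=-\mu^2,\qquad\log d=-\frac{r^2}4-\frac r2+O(\log r)\quad(r\to\infty).\label{det}
\end{gather}
Equations \eqref{jmms} are those of Jimbo, Miwa, M\^ori and Sato for a symmetric interval \cite{JMMS}, \cite[\S VI]{TW}; the factor $qp/\pi r$ is the resolvent kernel at $(r,-r)$. The two statements in \eqref{det} are \cite[Th\'eor\`eme 1]{B2} and a weak form of the main theorem of \cite{Eh}.

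\begin{lem}\label{pot}
Put $\kappa=\mu'/\mu=1+j$ and $z=\mu^2-4r^2-\kappa'$. Then $\mu>0$, and
\begin{gather}
0<j\le\frac{2r}{2r+1},\qquad0\le\kappa'\le j(2-j),\qquad\frac{4r^2}{2r+1}\le z\le\min(2r,8r^2),\label{jz}\\
4r^2+2r\le\mu^2\le4r^2+2r+1,\qquad\tfrac14(\mu''/\mu)'-\mu\mu'=-8r^2-z.\label{mu}
\end{gather}
At $u=0$ one has $13.05<\mu$, $\mu^2<171.5$ and $1.83<\kappa<2$.
\end{lem}

\begin{proof}
Let $v=\frac2\pi q^2-r$, so that $\mu^2=4r^2+4rv$. By \eqref{jmms}, $v_r=\frac{4qp}{\pi r}v-1$. Thus $v(0^+)=2/\pi$ and $v_r(0^+)=8/\pi^2-1<0$. Also $v$ stays negative after any zero. By \eqref{det}, the function $f=-\log d-r^2/4$ satisfies $(rf_r)_r=v$ and $f/r\to\frac12$. Hence
\begin{equation}\label{half}
\liminf_{r\to\infty}v\le\tfrac12\le\limsup_{r\to\infty}v.
\end{equation}
While $v>0$, equations \eqref{jmms} give $j=2pv/q$ and
\begin{equation}\label{vj}
v_r=j\,\frac{r+v}r-1,\qquad j_r=\frac{4v^2-1+(1-j)^2}{2v}.
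\end{equation}
It follows that, at a critical point of $v$, the derivative $v_{rr}$ has the sign of
\[
\Theta=4-v^{-2}-(r+v)^{-2}.
\]
This quantity increases with both $r$ and $v$, and it is negative when $v\le\frac12$.

If $v$ reached $\frac12$, it would therefore keep decreasing as long as it is positive. This contradicts \eqref{half}, so $v>\frac12$. Next suppose that $v_r>0$ on a maximal interval $(r_1,r_2)$. Then $\Theta(r_1)\ge0$. A finite $r_2$ would give $v_{rr}(r_2)>0$, which is impossible, while $r_2=\infty$ contradicts \eqref{half}. So $v_r\le0$ and $\frac12<v\le\frac2\pi$.

Now \eqref{vj} gives $j\le r/(r+v)$ and $j_r\ge\frac\pi4(1-j)^2$. Since $j(0^+)=0$, we get $j>0$ and $1-j\le(1+\pi r/4)^{-1}$. Also $\kappa'=2rj_r$, and $z=4rv-\kappa'=rj(2-j)/v$. This gives the upper bounds for $z$.

Differentiating with \eqref{vj}, one finds that $M=\kappa'+(1-j)^2$ satisfies $M_r=8rv_r\le0$ and $M(0^+)=1$. Hence $\kappa'\le j(2-j)=zv/r$. Since $\kappa'=4rv-z$, we obtain $z\ge4r^2v/(r+v)$. This completes \eqref{jz}, and the bounds for $\mu^2$ follow. Finally $\mu''/\mu=4j+M$ and $\mu\mu'=8r^2+4rv+4r^2v_r$, which gives the identity in \eqref{mu}.
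\end{proof}

\section{The sign of $\Omega$}\label{s3}

In this section we bound $\Omega$ from below. We assume $t>0$ and use the notation
\[
\eps=t^{-2},\qquad\sigma=t^2+\tfrac14,\qquad y=e^{2u},\qquad R=16\pi^2,
\]
so that $4r^2=Ry^2$.

\subsection{The direction of $(X,Y,Z)$}

\begin{lem}\label{angle}
$(i)$ Where $\mu>t$, one has $0<Y\le tX/\mu$ and $\mu Z\le-X\sqrt{\mu^2-t^2}$.

$(ii)$ If $t\le16$, then $Y(0)>0$ and $Z(0)\le0.184\,X(0)$.
\end{lem}

\begin{proof}
$(i)$ On the half-line where $\mu>t$ one has $Z'\ge2(\mu-t)X>0$. Since $X$ is integrable at $+\infty$, this forces $Z<0$. Thus $X$ and $Y$ decrease to $0$, and $Y>0$. Next, $(\mu Y-tX)'=\mu'Y>0$. If $\mu Y-tX$ took a value $\delta>0$, we would have $\mu X\ge\delta$ from then on. Then $Z'\ge\delta$ for large $u$, contradicting $Z<0$. The bound for $Z$ follows from $X^2=Y^2+Z^2$.

$(ii)$ The function $\xi=Z/(X+Y)$ satisfies $\xi'=\mu-t-(\mu+t)\xi^2$. On $[0,0.18]$ put $w=0.18-u$. By \eqref{mu}, $\mu\ge2r+0.49\ge17.55-25w$ there. So $(i)$ gives $-1<\xi<-0.2$ at $u=0.18$.

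Let $\bar\xi=9w^2-0.2$. We claim that $\bar\xi'<\mu-t-(\mu+t)\bar\xi^2$. It suffices to check
\[
(33.55-25w)\bar\xi^2<1.55-7w.
\]
Where $\bar\xi\ge0$, the left side is at most $33.55\cdot0.0916^2<0.29$, and the right side is at least $0.29$. Where $\bar\xi<0$ one has $\bar\xi^2\le0.04-1.8w^2$, and the claim follows from $0.208-6w+52w^2>0$.

As $u$ decreases from $0.18$, the function $\xi$ can therefore not reach $\bar\xi$. It cannot reach $-1$ either, since $\xi'=-2t$ there. So $-1<\xi(0)<0.0916$. We conclude using $Y/X=(1-\xi^2)/(1+\xi^2)$ and $Z/X=2\xi/(1+\xi^2)$.
\end{proof}

\subsection{Comparison functions}

To a function $h(u)$ we attach the combination
\[
V_h=\Big(h+\frac{\eps(\mu h)''}{4\mu}\Big)X-\frac{\mu h}tY-\frac{\eps(\mu h)'}2Z,
\]
of the kind used in hypervirial identities. By \eqref{XYZ}, the terms in $Y$ and $Z$ cancel in its derivative. Using \eqref{mu}, we get $V_h'=(\cL h)X$, where
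\[
\cL h=h'+\eps\Big(\frac{h'''}4+\frac\kappa2h''+\frac{\kappa^2-\kappa'}4h'-Ry^2(h'+2h)-z(h'+h)\Big).
\]
For $u\le0$, \eqref{jz} gives $11.6y^2\le z\le4\pi y$ and $0\le\kappa^2-\kappa'\le4$. With $C_n=339n+327$, we obtain for $u\le0$ and $n\ge0$
\begin{gather}
\cL y^n\le2n\big(1+\eps(n+1)^2\big)y^n-\eps C_ny^{n+2},\label{Lup}\\
\cL1\ge-\eps(2Ry^2+4\pi y),\qquad\cL y\ge2y-\eps(4Ry^3+12\pi y^2),\label{Ldown}\\
\cL u\le1+\tfrac\eps4+\eps(40y-58y^2-150y^3).\label{Lu}
\end{gather}
The first two lines follow by substitution, and \eqref{Lu} is proved in Appendix \ref{app}.

\begin{lem}\label{low}
On $(0,t]$ the function $K$ is bounded as follows:
\[
\begin{array}{c|ccccc}
t&6.42&8.2&9&11&12\\\hline
K\le&0.0019&0.0101&0.021&0.12&0.34
\end{array}
\]
\end{lem}

\begin{proof}
Let $t\le12$ and $h=\sum_{n=0}^4c_ny^{2n}$, where
\[
c_0=1,\qquad c_n=\frac{C_{2n-2}\,c_{n-1}}{4n\,(t^2+(2n+1)^2)}.
\]
By \eqref{Lup}, $\cL h\le0$ for $u\le0$. Hence $V_h(0)\le V_h(-\infty)=1+\eps/4$.

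Put $\omega=\sqrt{170-t^2}$. Lemma \ref{angle}$(i)$ gives, at $u=0$,
\[
V_h\ge\eps X\Big(\tfrac14(h''+2\kappa h'+\kappa^2h)+\tfrac\omega2(h'+\kappa h)\Big).
\]
It also gives $X'\le-2\omega X$ for $u\ge0$, so that $K\le X(0)/\omega$. Since $\kappa(0)>1.8$,
\[
K(t)\le\frac\sigma{\omega\sum_{n=0}^4c_n(2n+0.9)(2n+0.9+\omega)}.
\]
The right side increases with $t$. At the five listed points the sum exceeds $1970$, $661$, $420$, $145$ and $84$ respectively, which gives the table.
\end{proof}

\begin{prop}\label{high}
For $t\ge12$ one has $t^2\Omega(t)\ge16$.
\end{prop}

\begin{proof}
Put $s=256\eps\in(0,\frac{16}9]$ and
\[
h=u+\eps\big(-8.5-20.4y+b_2y^2+b_3y^3+b_5y^5+b_7y^7+b_9y^9\big).
\]
Here $b_2=14.5-3.9s$, $b_3=25-10s$, and
\[
(b_5,b_7,b_9)=\begin{cases}(10.5s,\ 4.7s^2,\ 1.9s^3)&\text{if }s\le1,\\(9.5,\ 4,\ 0)&\text{if }s>1.\end{cases}
\]
All the $b_n$ are non-negative. We show that $\cL h\le1+\eps/4$ for $u\le0$, and that $V_h(0)\ge0$.

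\emph{The differential inequality.} Apply \eqref{Lup}--\eqref{Lu}, use $-y^4\le-y^5$, and discard the negative terms of highest degree. It then suffices to have, for the powers $y,y^2,y^3,y^5,y^7,y^9$ in turn,
\begin{gather*}
107\eps\le0.8,\qquad4b_2(1+9\eps)+3454\eps\le58,\qquad6b_3(1+16\eps)+12886\eps\le150,\\
10(t^2+36)b_5\le1005b_2+1344b_3,\\
14(t^2+64)b_7\le2022b_5,\qquad18(t^2+100)b_9\le2700b_7.
\end{gather*}
The first three follow from $\eps\le1/144$, $b_2\le14.5$ and $b_3\le25$. For $s\le1$, after substituting $t^2=256/s$, the worst case of the last three is $s=1$, where they hold. For $s>1$ the fourth reads $24320/s+17359.5s\le44752.5$. Its left side is convex, and it holds at $s=1$ and $s=\frac{16}9$. The last two are then immediate.

\emph{The boundary term.} At $u=0$ put
\[
\bar h=h/\eps,\qquad\alpha=\tfrac14h''+\tfrac\kappa2h',\qquad\beta=h'+\kappa h.
\]
Then
\[
\frac{V_h(0)}\eps=\bar h\Big(\big(1+\tfrac{\eps\mu''}{4\mu}\big)X-\frac\mu tY\Big)+\alpha X-\frac\mu2\beta Z,\qquad0<\frac{\mu''}\mu\le5.
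\]

Suppose first that $s>1$, so that $12\le t<16$. Then $\bar h=24.1-13.9s\in[-0.62,10.2]$, and
\[
h'=1+\tfrac s{256}(318.2-75.6s)\in[1.94,2.28],\qquad h''=\tfrac s{256}(2784.4-422.4s)\ge9.2.
\]
So $\alpha\ge4.07$ and $0<\beta\le2.36$. By Lemma \ref{angle}$(ii)$ the factor multiplying $\bar h$ lies between $-0.092X$ and $1.01X$. The same lemma gives
\[
V_h(0)/\eps X\ge-0.94+4.07-6.55\cdot2.36\cdot0.184>0.
\]

Suppose now that $s\le1$. Then $\bar h=10.6-3.4s+4.7s^2+1.9s^3>0$, and
\begin{align*}
h'&=1+\tfrac s{256}(167.2+29.4s+65.8s^2+34.2s^3),\\
h''&=\tfrac s{256}(1050.4+627.6s+921.2s^2+615.6s^3).
\end{align*}
With $1.83<\kappa<2$ this gives
\begin{align*}
\bar h+\alpha&\ge P_1:=11.5-1.8s+5.4s^2+3s^3+0.7s^4,\\
0<\beta&\le P_2:=1+0.74s+0.09s^2+0.3s^3+0.15s^4.
\end{align*}
Since $X^2=Y^2+Z^2$ and $\mu^2<171.5$, it suffices that $P_1^2-0.67s\bar h^2-42.9P_2^2\ge0$. Expand this polynomial and bound its negative terms of degree $6,7,8$ by terms of degree $5$. It is then at least
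\begin{multline*}
89.3-180.2s+144.5s^2-56.4s^3-3.4s^4+8.9s^5\\
=2.7+29.5w+43.9w^2-19w^3+41.1w^4-8.9w^5,
\end{multline*}
where $w=1-s\in[0,1]$. This is positive.

\emph{Conclusion.} As $u\to-\infty$, \eqref{jz} gives $V_h=(1+\frac\eps4)(u-8.5\eps)+\frac\eps2+o(1)$. Integrate $V_h'\le(1+\frac\eps4)X$ over $(u,0)$ and let $u\to-\infty$. By Proposition \ref{dirac},
\[
0\le(1+\tfrac\eps4)(\tfrac12\Omega-8.5\eps)+\tfrac\eps2.
\]
Hence $\Omega\ge16\eps$.
\end{proof}

\subsection{The change of sign}

\begin{prop}\label{sign}
$(i)$ For $t\ge8.2$ one has $t^2\Omega\ge16$. For $0<t\le8.2$ one has
\[
\sigma^2\Omega\ge t^4\log(t/6.35)-5.5.
\]

$(ii)$ For all real $t$ one has $\sigma^2\Omega>16(t^2-6.42^2)$.

$(iii)$ There is $t_0\in(2\pi,6.31)$ such that $\Omega(t)=(t^2-t_0^2)\,w(t)$, where $w$ is smooth, even, positive, and $w\asymp(1+t^2)^{-2}$.
\end{prop}

\begin{proof}
One has $2\theta'(t)=\Re\frac{\Gamma'}\Gamma(\frac14+\frac{it}2)-\log\pi$. We use Stirling's series with its remainder bound \cite[\S5.11(ii)]{DLMF}: for $\Re\zeta>0$,
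\[
\Big|\frac{\Gamma'}\Gamma(\zeta)-\log\zeta+\frac1{2\zeta}+\frac1{12\zeta^2}\Big|\le\frac{4\sqrt2}{120|\zeta|^4}.
\]
This gives
\begin{equation}\label{stir}
\Big|2\theta'(t)-\frac12\log\frac\sigma{4\pi^2}+\frac1{6\sigma}\Big|\le\frac1{\sigma^2}.
\end{equation}
The partial fraction expansion of $\Gamma'/\Gamma$ gives
\begin{equation}\label{pf}
2\theta'(t)=2\theta'(0)+\sum_{n\ge0}\Big(\frac2{m_n}-\frac{2m_n}{m_n^2+t^2}\Big),\qquad m_n=2n+\tfrac12.
\end{equation}
So $\theta'$ is an increasing concave function of $t^2$.

$(i)$ By \eqref{stir} and Lemma \ref{low}, $\Omega$ exceeds $0.244$ on $[8.2,9]$, $0.23$ on $[9,11]$, and $0.21$ on $[11,12]$. With Proposition \ref{high} this proves the first bound.

Let $t\le8.2$ and $b=6.35$. Then $K<\log(b/2\pi)$, so
\[
\sigma^2\Omega\ge f(\sigma)-\sigma/6-1,\qquad f(x)=\tfrac12x^2\log(x/b^2).
\]
For some $x\in(t^2,\sigma)$,
\[
f(\sigma)-f(t^2)-\frac\sigma6\ge\frac x4\Big(\log\frac x{b^2}-\frac16\Big)-\frac1{24}\ge-\frac{b^2}4e^{-5/6}-\frac1{24}>-4.5.
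\]
This proves the second bound.

$(ii)$ For $t\ge8.2$ this follows from $(i)$. For smaller $t$ use $f(x)\ge\frac12x(x-b^2)$. It gives $f(x)-16x-5.5\ge-\frac18(b^2+32)^2-5.5>-16\cdot6.42^2$.

$(iii)$ By \eqref{stir}, $\theta'(2\pi)<0$, so $\Omega<0$ on $[0,2\pi]$. By $(ii)$, $\Omega>0$ on $[6.42,\infty)$. By \eqref{stir} and Lemma \ref{low}, $\Omega(6.31)>0$. We show that $\Omega$ has positive derivative on $[2\pi,6.42]$.

On this interval the first seven terms of \eqref{pf} give $2\theta''>0.124$. To bound $dK/dt$ we use Rademacher's inequality \cite[Lemma 1]{Ra}:
\[
\big|\Gamma(\tfrac{1-\zeta}2)/\Gamma(\tfrac\zeta2)\big|\le\big(\tfrac12|1+\zeta|\big)^{1/2-\Re\zeta}\qquad(|\Re\zeta|\le\tfrac12).
\]
It shows that $|e^{-2i\theta}|\le1.21$ on the upper half of the unit circle centered at $t$. For a unit vector $\xi$ of Sonin's space, \eqref{cont} and Cauchy's formula then give
\[
\Big|\frac{d\hat\xi}{dt}\Big|\le\frac{1+1.21}2\cdot\frac1{2\pi}\int_0^{2\pi}\frac{d\varphi}{\sqrt{2|\sin\varphi|}}<1.31.
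\]
Write $K=\sum|\hat\xi_n|^2$ in an orthonormal basis. We get $|dK/dt|\le2\cdot1.31\sqrt{0.0019}<0.115$.

Thus $\Omega$ has a single positive zero $t_0$, and it is simple. The size of $w$ follows from $(i)$ and Proposition \ref{dirac}$(i)$.
\end{proof}

\section{Support and vanishing conditions}\label{s4}

In this section we deduce the two archimedean theorems. By the Paley--Wiener theorem, the space $\widehat\cD_L$ of Fourier transforms is stable under division by $t-\zeta$ at a zero $\zeta$. We use two further facts.

First, let $m$ be an even function that is non-decreasing in $|t|$. Proposition \ref{sign}$(iii)$ gives
\begin{equation}\label{mono}
m(t)\,\Omega(t)\ge m(t_0)\,\Omega(t).
\end{equation}
Second, let $H\in\widehat\cD_L$, and let $\{t_n\}$ be a coset of $\frac{2\pi}L\Z$. Parseval's formula for Fourier series gives
\begin{equation}\label{pars}
\int(t^2-t_*^2)|H|^2dt=\frac{2\pi}L\sum_n(t_n^2-t_*^2)|H(t_n)|^2\qquad(t_*>0).
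\end{equation}

\subsection{Proof of Theorem \ref{A}}

Put $Q(H)=\int\sigma^2\Omega|H|^2dt$. If $\hat g(\pm\frac i2)=0$, then $\hat g=\sigma H$ with $H\in\widehat\cD_L$, and \eqref{main} says that $Q(H)\ge0$. Part $(iii)$ therefore follows from Proposition \ref{sign}$(ii)$ and \eqref{pars}.

If $\hat g=t(t-\frac i2)H$, then \eqref{mono} with $m=t^2/\sigma$ again reduces \eqref{main} to $Q(H)\ge0$. The even and odd parts of $H$ are orthogonal for $Q$, and $Q(tH)\ge t_0^2Q(H)$ by \eqref{mono}. So for $(i)$ it suffices to treat even $H$ with $L=0.85>\log\frac73$. For $(ii)$ one has $H(0)=0$, so the even part of $H$ is $t$ times an odd function. It thus suffices to treat odd $H$ with $L=1.1>\log3$.

Define the even function $\phi$ by
\[
\phi(t)=\big(16+5.5t^{-2}-t^2\log(t/6.35)\big)_+\quad(0<t\le8.2),\qquad\phi(t)=0\quad(t>8.2).
\]
Let $\eta\in\cD_L$ have Fourier transform $tH$. By Proposition \ref{sign}$(i)$, $Q(H)\ge\int(16-\phi)|\hat\eta|^2dt$.

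If $H$ is even, then $\eta$ is odd. If $H$ is odd, then $\eta$ is even with mean zero. Write $\sinc x=\sin x/x$. In both cases the Cauchy--Schwarz inequality gives $|\hat\eta(t)|^2\le\frac L2\psi(Lt)\|\eta\|_2^2$, where respectively
\[
\psi(x)=1-\sinc x,\qquad\psi(x)=1+\sinc x-2\sinc^2(x/2).
\]
It remains to prove that
\begin{equation}\label{goal}
\int_0^{8.2}\phi(t)\psi(Lt)\,dt<\frac{32\pi}L.
\end{equation}

$(i)$ Here $L=0.85$ and $32\pi/L>118.27$. Put $\ell=\log(8/6.35)$. Integration by parts gives
\begin{multline*}
\int_0^8\Big(16-t^2\log\frac t{6.35}\Big)\psi(Lt)\,dt=128+\frac{512}3\Big(\frac13-\ell\Big)-\frac{16\Si(6.8)}L\\
+\frac{\ell\,(\sin6.8-6.8\cos6.8)-\Si(6.8)+\sin6.8}{L^3}.
\end{multline*}
Since $\Si(6.8)>1.4375$, this is less than $114.85$. Next, $\int_0^\infty\psi(Lt)t^{-2}dt=\pi L/4$, and the part of this integral beyond $8$ is at least $\frac18-\frac1{128L}$. So the term $5.5t^{-2}$ contributes less than $3.04$ on $[0,8]$. On $[8,8.2]$ one has $\phi<1.31$ and $\psi<1$. The total is less than $118.16$.

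$(ii)$ Here $L=1.1$ and $32\pi/L>91$. One has $\phi\le23.42+5.5t^{-2}$. Wirtinger's inequality gives $\psi(x)\le x^2(1-\sinc x)/4\pi^2\le0.031x^2$. Also
\[
\int_0^6\psi(Lt)\,dt=6-\frac3L\Si(6.6)+\frac4L\frac{\sin^23.3}{3.3}<2.17.
\]
Thus $[0,6]$ contributes less than $50.9+1.3$. On $[6,8.2]$ one has $\psi<1.152$, and $\phi$ decreases, with $\phi(6)<18.2$, $\phi(7)<11.4$ and $\phi(8)<1.31$. This interval contributes less than $34.5$. So \eqref{goal} holds. \qed

\subsection{Proof of Theorem \ref{B}}

$(i)$ We use quadrature in a de Branges space, a tool familiar from extremal problems with sign conditions \cite{HV}. Let $\mathcal B$ be the space of entire functions $G$ of exponential type at most $L/2$ with $\|G\|^2=\int|G|^2w\,dt<\infty$. Let $\mathcal B_1=\{G\in\mathcal B:tG\in\mathcal B\}$, with the graph norm.

Since $w\asymp(1+t^2)^{-2}$, these are the Fourier transforms of the distributions supported in $[-L/2,L/2]$ that lie in the Sobolev spaces $H^{-2}$ and $H^{-1}$ respectively. Dilation and mollification show that $\widehat\cD_L$ is dense in both.

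The space $\mathcal B$ satisfies de Branges' axioms, its elements have no common zero, and $\mathcal B_1$ is dense in it. By \cite[Theorems 22, 23, 29]{dB} there is then an entire function $D$ with the following properties. Its zeros $t_n$ are real and simple, and one of them is the prescribed point $t_0$. The functions $D(t)/(t-t_n)$ form an orthogonal basis of $\mathcal B$. Hence $\|G\|^2=\sum w_n|G(t_n)|^2$ with $w_n>0$, and
\[
\int\Omega|G|^2dt=\|tG\|^2-t_0^2\|G\|^2=\sum_nw_n(t_n^2-t_0^2)|G(t_n)|^2\qquad(G\in\mathcal B_1).
\]
So \eqref{main} holds when $\hat g$ vanishes at the nodes with $|t_n|<t_0$.

Conversely, for these nodes the functions $D(t)/((t-t_n)(t-t_0))$ belong to $\mathcal B_1$. They span a space on which the form is negative definite. By density, $\widehat\cD_L$ contains such a space of the same dimension. Hence the number of these nodes is $N(L)$.

$(ii)$ The properties of $w$ give an integer $n$ such that
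\[
\Big|\log\frac{w(t)}{w(t_0)}\Big|\le n\,\Big|\log\frac{1+t^2}{1+t_0^2}\Big|\qquad(t\in\R).
\]
Hence there are constants $c,c'>0$ with
\[
(1+t^2)^n\Omega\ge c\,(t^2-t_0^2),\qquad(1+t^2)^{-n}\Omega\le c'(t^2-t_0^2).
\]
For the upper bound write $\hat g=(t-i)^nH$, which costs $n$ conditions. Then \eqref{pars} gives $N(L)\le n+\lceil t_0L/\pi\rceil$.

For the lower bound, let $H$ range over the transforms of the span of the functions $\sin(l\pi(x/L+\frac12))$ on $[-L/2,L/2]$, with $1\le l<t_0L/\pi$. On this space $\int(t^2-t_0^2)|H|^2dt$ is negative definite. Take $G=H/(t-i)^n$ on the subspace where $H$ vanishes to order $n$ at $i$. By density, $N(L)\ge t_0L/\pi-1-n$.

For the explicit upper bound, use Proposition \ref{sign}$(ii)$ and \eqref{pars} with the coset through $6.42$. This gives $N(L)\le\lceil6.42L/\pi\rceil+1$. Finally, let $g$ be a unit vector in the span of the above sines with $l\le2L$. Since $\theta'$ is increasing and concave in $t^2$, Jensen's inequality gives
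\[
\int\Omega|\hat g|^2\frac{dt}{2\pi}\le2\theta'\big(\|dg/dx\|_2\big)\le2\theta'(2\pi)<0.
\]
So $N(L)\ge\lfloor2L\rfloor$. \qed

\section{The semi-local remainder}\label{s5}

In this section $S$ has $m\ge1$ elements. We show that the remainder $E$ of \eqref{tf} is always a compact form, but that for $\Lambda=1$ it is unbounded above on the unit ball of $L^1$. For $n,n'\in\cN$ put
\begin{align*}
\tau_{n,n'}(a)&=\int_{-\infty}^{2u}(2u-x)\,k_n(x)\,k_{n'}(x+a)\,dx\\
&=2\Lambda^2e^{a/2}\Big(J\big(\Lambda^2(n-n'e^a)\big)+J\big(\Lambda^2(n+n'e^a)\big)\Big),
\end{align*}
where $J(\xi)=\Si(2\pi\xi)/2\pi\xi$. Thus $J(0)=1$ and $0<J(\xi)\le C/(1+|\xi|)$. Let
\[
\tau=\sum_{n,n'}a_na_{n'}\tau_{n,n'},\qquad\Psi(X)=\#\{n\in\cN:n\le X\}\sim c_S(\log X)^m.
\]
For $S=\emptyset$, $\Lambda=1$ and $a\ge0$, the same formula gives the trace-remainder $\delta(e^a)$ of \cite{CC}.

\begin{lem}\label{tau}
$(i)$ The series for $\tau$ converges absolutely in $L^1_{\rm loc}(\R)$.

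$(ii)$ Let $\Lambda=1$, and let $\rho$ belong to the multiplicative group generated by $S$. Let $f_\eta$ be probability densities that are $O(1/\eta)$ and supported in $|a-\log\rho|\le2\eta$. Then, as $\eta\to0$,
\[
\int f_\eta\,\tau\,da=\big(2a_*^2\rho^{1/2}+o(1)\big)\Psi(1/\eta).
\]
\end{lem}

\begin{proof}
Put $M=\max(n,n')$. The integral of $\tau_{n,n'}$ over a fixed compact set is $O(\log(2+M)/M)$. There are $O((\log X)^{2m})$ pairs with $M\le X$. This proves $(i)$. It also shows that, for fixed small $\delta>0$, the pairs with $M>\eta^{-1-\delta}$ contribute $o(1)$ in $(ii)$.

By Tijdeman's theorem \cite{Ti}, integers $3\le n_1<n_2$ composed of primes of $S$ satisfy $n_2-n_1>n_1/(\log n_1)^C$, with $C$ depending only on $S$. So distinct elements of $\cN$ satisfy $|n_1-n_2|\ge c\max(n_1,n_2)^{1/2}$.

Fix $a$ in the support of $f_\eta$, and let $n_0$ be an element of $\cN$ nearest to $n'e^a$. For $n\ne n_0$ one has $|n-n'e^a|\ge c'M^{1/2}$. Since $\sum_{n,n'}M^{-1/2}<\infty$, these terms contribute $O(1)$. So do all the terms $J(n+n'e^a)$.

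There remains one bounded term for each $n'\le\eta^{-1-\delta}$. Those with $n'>\eta^{-1+\delta}$ contribute $O(\delta\Psi(1/\eta))$. Among the other $n'$, all but $O(|\log\eta|^{m-1})$ are such that $n'$ and $\rho n'$ are integers. For these, $n'e^a=\rho n'+O(\eta^\delta)$. Hence $n_0=\rho n'$, and the term equals $2a_*^2\rho^{1/2}+o(1)$. Let $\eta\to0$, and then $\delta\to0$.
\end{proof}

\begin{lem}\label{rem}
Let $G=\vartheta(g)$ and $f=g*g^*$. With Hilbert--Schmidt norms on the left,
\begin{gather}
\|GA\|_2^2=\int f(a)\,\tau(-|a|)\,da,\label{HS}\\
\Big|E(g)-2\Re\int f(-a)\tau(a)\,da+2\|GA\|_2^2\Big|\le4\,\|GA\|_2\,\|GAB\|_2.\label{err}
\end{gather}
\end{lem}

\begin{proof}
The operators $\vartheta(f)A$, $P\vartheta(f)FP$ and $PF_nP$ are of trace class. We may therefore expand
\[
\Tr(\vartheta(f)A\cdot A)\qquad\text{and}\qquad\Tr(GFAG^*)=\Tr(P\vartheta(f)FP\cdot A)
\]
by \eqref{Fn}, one factor at a time, and integrate the kernels. By Lemma \ref{tau}$(i)$ the results are the right side of \eqref{HS} and $\int f(-a)\tau(a)da$ respectively.

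Since $B=A+ABA$,
\[
T=(AF+FA-A^2-FA^2F)+(ABAF+FABA-ABA^2-FABA^2F).
\]
The operator $\check G=FGF$ is convolution by $g(-x)$, so $\check G^*\check G$ is the complex conjugate of $G^*G$. The operators $A$ and $B$ are real. Hence $\|\check GA\|_2=\|GA\|_2$ and $\|\check GAB\|_2=\|GAB\|_2$. The first bracket gives the main terms of \eqref{err}. Each term of the second is bounded by the Cauchy--Schwarz inequality.
\end{proof}

\subsection*{Proof of Theorem \ref{C}}

\emph{The case $\Lambda\ne1$.} Convolution by a locally integrable function, compressed to $L^2(-\frac L2,\frac L2)$, is a compact operator. Since $\|GAB\|_2\le\|B\|\,\|GA\|_2$, Lemmas \ref{tau}$(i)$ and \ref{rem} bound $|E(g)|$ by a sum of absolute values of compact forms.

Hence $|E(g)|\le|\log\Lambda|\,\|g\|_2^2$ as soon as sufficiently many of the first Fourier coefficients $\hat g(2\pi n/L)$ vanish. By \eqref{tf}, inequality \eqref{semi} holds on this subspace if $\Lambda>1$. It fails for every non-zero element of this subspace if $\Lambda<1$.

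\emph{The case $\Lambda=1$.} Now \eqref{semi} says that $E(g)\le0$. Suppose that this holds on a subspace of finite codimension. Then there is a maximal positive definite subspace for $E$, and it has finite dimension. Let $(g_l)$ be an $E$-orthonormal basis of it. The form $E$ is non-positive on its $E$-orthogonal complement, so $E(g)\le\sum_l|E(g_l,g)|^2$. Each $T\vartheta(g_l)^*$ is of trace class, and $\|\vartheta(g)\|\le\|g\|_{L^1}$. Therefore
\begin{equation}\label{L1}
E(g)\le C\|g\|_{L^1}^2\qquad(g\in\cD_L).
\end{equation}

By hypothesis, the group generated by $S$ contains some $\rho$ with $1<\rho\le e^L$; for $m\ge2$ this group is dense. Let $\varphi$ be a smooth probability density supported in $[0,1]$. Put $\varphi_\eta(x)=\eta^{-1}\varphi(x/\eta)$ and
\[
g_\eta(x)=\varphi_\eta\big(x+\tfrac L2\big)+\varphi_\eta\big(x+\tfrac L2-\log\rho+\eta\big).
\]
For small $\eta$ one has $g_\eta\in\cD_L$ and $\|g_\eta\|_{L^1}=2$. The even function $f=g_\eta*g_\eta^*$ has mass $2$ near $0$, and mass $1$ near each of $\pm\log\rho$. With $\Psi=\Psi(1/\eta)$, Lemma \ref{tau}$(ii)$ and \eqref{HS} give
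\[
\int f\tau\,da\sim2a_*^2\big(2+\rho^{1/2}+\rho^{-1/2}\big)\Psi,\qquad
\|GA\|_2^2\sim2a_*^2\big(2+2\rho^{-1/2}\big)\Psi.
\]
The operator $B$ is compact. For every $\delta>0$ it is the sum of an operator of finite rank and one of norm at most $\delta$. This gives $\|GAB\|_2\le\delta\|GA\|_2+C_\delta$. So the right side of \eqref{err} is $o(\Psi)$, and
\[
E(g_\eta)\sim4a_*^2\big(\rho^{1/2}-\rho^{-1/2}\big)\Psi(1/\eta)\longrightarrow+\infty .
\]
This contradicts \eqref{L1}. \qed

\appendix

\section{An elementary inequality}\label{app}

We prove \eqref{Lu}. It states that for $0<y\le1$,
\[
\Gamma(y):=\frac1y\Big(Ry^2(1+2u)+z(1+u)-\frac{\kappa^2-\kappa'-1}4\Big)\ge-40+58y+150y^2 .
\]

Suppose first that $u\le-1$. By \eqref{jz}, $z\le2Ry^2$ and
\[
\frac{\kappa^2-1}4=\frac j2+\frac{j^2}4\le\frac j{2(1-j)}\le r=2\pi y.
\]
So $\Gamma\ge Ry(3+2\log y)-2\pi$. Since $y\le e^{-2}$, one has $58y+150y^2\le Ry/2$. The claim follows from
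\[
Ry(\tfrac52+2\log y)\ge-2Re^{-9/4}>-33.3>2\pi-40.
\]

Suppose now that $-1\le u\le0$. Then $z\ge4\pi y-1$ and $\kappa^2-\kappa'-1\le3$. Hence
\[
\Gamma(y)\ge\gamma(y):=Ry(1+\log y)+\frac{(4\pi y-1)(1+\frac12\log y)-\frac34}y.
\]
One computes $y^4\,d^3\gamma/dy^3=-Ry^2+4\pi y+5+3\log y$. This is maximal at $4\pi y=\frac32$, where it is negative. So on $(0,1]$ the function $\gamma$ lies above its quadratic Hermite interpolant at the nodes $\frac14,\frac14,1$. The data are
\[
\gamma(\tfrac14)=-15.62\ldots,\qquad\tfrac{d\gamma}{dy}(\tfrac14)=130.95\ldots,\qquad\gamma(1)=168.73\ldots
\]
The interpolant is at least $-38.8+54.3y+153.1y^2$. This exceeds $-40+58y+150y^2$ by $1.2-3.7y+3.1y^2$, which is positive.

\end{document}
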